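\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\KSp}{\widetilde{KSp}}

\title{A Chern class formula for $\Sp(n)$ gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto and Kono proved that the homotopy type of the gauge group of the principal $\Sp(n)$-bundle over $S^4$ of class $k$ determines the greatest common divisor of $k$ and $4n(2n+1)$, and that $4n(2n+1)$ is the order of a Samelson product in $\Sp(n)$. We derive both theorems, for all $n$ at once, from a single Chern class formula.
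\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a principal $G$-bundle which induce the identity on the base form a topological group, called the gauge group of the bundle. If $G$ is a compact connected Lie group and the base is a fixed connected finite complex, then these groups fall into finitely many homotopy types \cite{CS}, and one would like to tell the types apart.

This paper deals with $\Sp(n)$-bundles over $S^4$. Fix a generator $\epsilon$ of $\pi_3(\Sp(n))\cong\Z$, and write $\G_{k,n}$ for the gauge group of the bundle with clutching map $k\epsilon$. The case $n=1$ was settled by Kono \cite{K}, and the case $n=2$ was settled at each prime by Theriault \cite{T}. For general $n$, Sutherland \cite{S} showed that the homotopy type of $\G_{k,n}$ determines the greatest common divisor $(k,4n(2n+1))$ if $n$ is odd, and $(k,n(2n+1))$ if $n$ is even. Kishimoto and Kono \cite{KK} obtained the stronger conclusion for both parities.

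\begin{theorem}
\label{main1}
For every $n\ge1$, a homotopy equivalence $\G_{k,n}\simeq\G_{l,n}$ implies $(k,4n(2n+1))=(l,4n(2n+1))$.
\end{theorem}

They also interpreted the number $4n(2n+1)$ in terms of the inclusion $\iota_n\colon Q_n\to\Sp(n)$ of the quasi-projective space of James \cite{J}.

\begin{theorem}
\label{main2}
For every $n\ge1$, the Samelson product $\langle\epsilon,\iota_n\rangle\in[S^3\wedge Q_n,\Sp(n)]$ has order $4n(2n+1)$.
\end{theorem}

In \cite{KK}, Theorem \ref{main1} is proved in three cases: odd $n$ is taken from \cite{S}, $n=2$ is taken from \cite{T}, and even $n>2$ is computed by Nagao's unstable $KSp$-theory \cite{N}. Theorem \ref{main2} is a second computation in that theory. It uses Nagao's lift of the commutator map, bases of the $K$- and $KSp$-groups of suspensions of $Q_n$, and a divisibility estimate for their Chern characters. Mohammadi's extension to bundles over $S^{4m}$ \cite{M} follows the same method, and recent work on $\mathrm{SU}(n)$ \cite{FH} uses its unitary counterpart.

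We give one short proof of both theorems. It has no cases, uses nothing from \cite{KK,N,S,T}, and computes no $K$-group. We ask when two bundles, one over $S^4$ and one over a suspension $X$, extend together over $S^4\times X$. Bott periodicity lists the stable extensions by the classes $\alpha\in\KO(X)$, and the obstruction to reducing the rank to $n$ is one Chern class. Newton's formula contributes the factor $2n(2n+1)$ to this class. The remaining factor $2$ comes from the congruence $c_{2n}(\alpha\otimes\C)\equiv w_{2n}(\alpha)^2\pmod 2$, because squares vanish on a suspension. Taking $X=\Sigma Q_n$ gives Theorem \ref{main2}. Taking for $X$ the suspensions of a Thom space $W$ over $\C P^{2n-2}$ shows that the number of homotopy classes of maps $W\to\G_{k,n}$ is a constant multiple of $(k,4n(2n+1))$, which gives Theorem \ref{main1}.

\begin{remark}
Several ingredients have earlier sources. The use of periodicity to compute Samelson products goes back to Bott \cite{B2}, and Lemma \ref{obstruction} below is a bundle-theoretic counterpart of the results of \cite{N} on which \cite{KK} relies. Distinguishing gauge groups by maps from a test complex is the method of \cite{K,S,HK,KK}. The space $W$ is a skeleton of the Thom space known as a generating complex for $\Omega\Sp(n)$; see \cite{H}. The simplification comes from Lemma \ref{parity}, which replaces the calculations with bases, and from using $W$ as the test complex, which removes the cases.
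\end{remark}

\section{Gauge groups and extensions of maps}

From now on $G=\Sp(n)$ and $N=4n(2n+1)$. Homotopy sets are based, cohomology is integral, and $|S|$ is the cardinality of a set $S$. The adjoint of a map $a\colon A\to G$ is written $\bar a\colon\Sigma A\to BG$.

Let $M_k$ be the component of $k\bar\epsilon$ in the space of free maps $S^4\to BG$, with $k\bar\epsilon$ as its basepoint. By \cite{G,AB} we have $B\G_k\simeq M_k$ for $\G_k=\G_{k,n}$, and hence
\begin{equation}
\label{loop}
[A,\G_{k,n}]\cong[\Sigma A,M_k]
\end{equation}
for every finite complex $A$. Evaluation at the basepoint of $S^4$ is a fibration
\begin{equation}
\label{fibration}
F_k\longrightarrow M_k\xrightarrow{\ e\ }BG.
\end{equation}
Its fiber is a component of $\Omega^4BG$, so $F_k\simeq\Omega^3_0G$ for every $k$.

Let $X$ be a connected finite complex. We call $f\colon X\to BG$ \emph{$k$-extendable} if the map $(k\bar\epsilon,f)\colon S^4\vee X\to BG$ extends over $S^4\times X$.

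\begin{lemma}
\label{translate}
\begin{enumerate}
\item The image of $e_*\colon[X,M_k]\to[X,BG]$ is the set of classes of $k$-extendable maps.
\item For a connected finite complex $A$ and a map $a\colon A\to G$, the adjoint $\bar a$ is $k$-extendable if and only if $k\langle\epsilon,a\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the exponential law, an extension of $(k\bar\epsilon,f)$ is the same thing as a based lift of $f$ through the fibration $e$. This proves (1). A map from a wedge of two suspensions extends over their product exactly when the Whitehead product of its two components vanishes \cite{A}. Up to sign, the Whitehead product $[k\bar\epsilon,\bar a]$ is adjoint to $\langle k\epsilon,a\rangle=k\langle\epsilon,a\rangle$. This proves (2).
\end{proof}

\section{Quaternionic bundles over $S^4\times X$}

In this section $X$ is the suspension of a connected finite complex, and $\dim X\le4n$. In particular, all products of positive-dimensional cohomology classes of $X$ vanish.

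A map to $BG$ and its stable class in $\KSp$ are denoted by the same letter. The Chern classes and Chern character of a quaternionic bundle are those of the underlying complex bundle; for a real bundle they are those of the complexification. The class $\bar\epsilon$ generates $\KSp(S^4)$, and $u=c_2(\bar\epsilon)$ generates $H^4(S^4)$. We use the standard properties of characteristic classes \cite{MS}, and Bott periodicity \cite{B1} in the following form: the tensor product over $\R$ gives an isomorphism
\[
\KO(X)\xrightarrow{\ \cong\ }\KSp(S^4\wedge X),\qquad\alpha\mapsto\bar\epsilon\otimes\alpha.
\]

\begin{lemma}
\label{obstruction}
Assume that $H^{4n}(X)$ is torsion free. A map $f\colon X\to BG$ is $k$-extendable if and only if
\[
k\,c_{2n}(f)=2n(2n+1)\,c_{2n}(\alpha)\quad\text{for some }\alpha\in\KO(X).
\]
\end{lemma}

\begin{proof}
By periodicity and the cofibration $S^4\vee X\to S^4\times X\to S^4\wedge X$, the elements of $\KSp(S^4\times X)$ which restrict to $k\bar\epsilon$ on $S^4$ and to $f$ on $X$ are precisely
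\[
\xi_\alpha=k\bar\epsilon+f+\bar\epsilon\otimes\alpha,\qquad\alpha\in\KO(X),
\]
where pullbacks to the product are understood.

We claim that $f$ is $k$-extendable if and only if $c_{2n+2}(\xi_\alpha)=0$ for some $\alpha$. The condition is necessary because an extension is a bundle of complex rank $2n$. For the converse, recall that $B\Sp(m)\to B\Sp(\infty)$ is $(4m+3)$-connected. As $\dim(S^4\times X)\le4n+4$, the class $\xi_\alpha$ is represented by a quaternionic bundle of rank $n+1$. This bundle has real rank $4n+4$, so the only obstruction to a nowhere zero section is its Euler class $c_{2n+2}(\xi_\alpha)$. If this class vanishes, we can split off a trivial quaternionic line and represent $\xi_\alpha$ by a map $S^4\times X\to BG$. The restriction of this map to $S^4\vee X$ has the same stable class as $(k\bar\epsilon,f)$, so the two are homotopic because $\dim(S^4\vee X)\le4n$. The claim follows by homotopy extension.

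It remains to compute $c_{2n+2}(\xi_\alpha)$. Since $u^2=0$ and products vanish on $X$, the Whitney formula gives
\[
c_{2n+2}(\xi_\alpha)=k\,u\times c_{2n}(f)+c_{2n+2}(\bar\epsilon\otimes\alpha).
\]
On a suspension, Newton's formula reduces to $c_j=(-1)^{j-1}(j-1)!\,\ch_j$, where $\ch_j$ is the part of the Chern character in dimension $2j$. Applying this on $S^4$, $X$ and $S^4\wedge X$, we find $\ch(\bar\epsilon)=-u$ and
\begin{align*}
c_{2n+2}(\bar\epsilon\otimes\alpha)&=-(2n+1)!\,\ch_{2n+2}(\bar\epsilon\otimes\alpha)\\
&=(2n+1)!\,u\times\ch_{2n}(\alpha)=-2n(2n+1)\,u\times c_{2n}(\alpha).
\end{align*}
This rational identity holds integrally, because $H^{4n+4}(S^4\times X)=u\times H^{4n}(X)$ is torsion free. Therefore
\[
c_{2n+2}(\xi_\alpha)=u\times\bigl(k\,c_{2n}(f)-2n(2n+1)\,c_{2n}(\alpha)\bigr),
\]
and the lemma follows from the claim.
\end{proof}

\begin{lemma}
\label{parity}
Assume that $H^{4n}(X)$ is generated by $c_{2n}(g)$ for some $g\colon X\to BG$. Then $\{c_{2n}(\alpha)\mid\alpha\in\KO(X)\}=2H^{4n}(X)$.
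\end{lemma}

\begin{proof}
The real class underlying $\alpha\otimes\C$ is $\alpha+\alpha$. So the mod $2$ reduction of $c_{2n}(\alpha)$ is $w_{4n}(\alpha+\alpha)=w_{2n}(\alpha)^2=0$, and $c_{2n}(\alpha)\in2H^{4n}(X)$. Conversely, let $g_\R$ be the real class underlying $g$. Its complexification is the sum of $g$ and its complex conjugate, and Chern classes are additive on $X$. Hence $c_{2n}(mg_\R)=2m\,c_{2n}(g)$ for all $m\in\Z$.
\end{proof}

The two lemmas combine to give the following criterion.

\begin{proposition}
\label{criterion}
Assume that $H^{4n}(X)$ is zero, or is infinite cyclic and generated by $c_{2n}(g)$ for some $g\colon X\to BG$. Then $f\colon X\to BG$ is $k$-extendable if and only if $k\,c_{2n}(f)\in N\cdot H^{4n}(X)$.\qed
\end{proposition}

To apply it, we recall the classical description of $Q_n$ from \cite{J}. It is the subspace of $G$ formed by the matrices
\[
r(v,\lambda)=I+v(\lambda-1)v^*,
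\]
where $v\in\H^n$ is a unit column vector and $\lambda\in\Sp(1)$. Note that
\begin{equation}
\label{relations}
r(v,1)=I,\qquad r(vz,z^{-1}\lambda z)=r(v,\lambda)\quad(z\in\Sp(1)).
\end{equation}
There is a cell decomposition $Q_n=S^3\cup e^7\cup\cdots\cup e^{4n-1}$. The open top cell $Q_n\setminus Q_{n-1}$ is parametrized bijectively by the pairs $(v,\lambda)$ with $v_n$ a positive real number and $\lambda\ne1$. The projection $G\to S^{4n-1}$ to the last column induces a homeomorphism $Q_n/Q_{n-1}\cong S^{4n-1}$. Since $c_{2n}\in H^{4n}(BG)$ is the Euler class, its cohomology suspension is the pullback of a generator of $H^{4n-1}(S^{4n-1})$ by this projection. Thus
\begin{equation}
\label{generator}
c_{2n}(\bar\iota_n)\text{ generates }H^{4n}(\Sigma Q_n)\cong\Z.
\end{equation}

\section{Proofs of the main theorems}

In view of \eqref{loop}, Theorem \ref{main1} calls for a suspension which can take the place of $Q_n$. We obtain one by requiring the last coordinate of $v$ to be complex.

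\begin{lemma}
\label{W}
There are a connected finite complex $W$ of dimension $4n-2$, all of whose cells are even dimensional, and a map $\Sigma W\to Q_n$ inducing an isomorphism on $H^{4n-1}$.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere of $\H^{n-1}\oplus\C\subset\H^n$, so that $S/\U(1)=\C P^{2n-2}$. Let $\U(1)$ act on $S\times\Sp(1)$ by $(v,\lambda)z=(vz,z^{-1}\lambda z)$, and let $T$ be the orbit space with the subspace $\lambda=1$ collapsed to a point. By \eqref{relations}, $r$ induces a map $T\to Q_n$.

Stereographic projection from $1$ identifies $\Sp(1)\setminus\{1\}$ with $\R i\oplus\C j$, compatibly with conjugation. The group $\U(1)$ fixes $\R i$ and rotates $\C j$. So $T$ is the Thom space of $\R\oplus L$, where $L$ is the plane bundle $S\times_{\U(1)}\C j$ over $\C P^{2n-2}$. That is, $T=\Sigma W$ for the Thom space $W$ of $L$, which has one cell in each of the dimensions $0,2,\ldots,4n-2$.

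The open top cell of $T$ consists of the orbits with $v_n\ne0$ and $\lambda\ne1$. Each of them has exactly one representative with $v_n>0$. So $T\to Q_n$ carries this cell homeomorphically onto the open top cell of $Q_n$, and it carries the rest of $T$ into $Q_{n-1}$. Neither complex has a cell of dimension $4n-2$, so the map induces an isomorphism on $H^{4n-1}$.
\end{proof}

The groups $\pi_{2i}(G)$ are finite by Serre's theorem \cite{Se}. Induction over the cells of $W$ then shows that $[W,G]$ and $[\Sigma^4W,G]$ are finite.

\begin{proposition}
\label{count}
For every integer $k$,
\[
\bigl|[W,\G_{k,n}]\bigr|=\frac{\bigl|[W,G]\bigr|\cdot\bigl|[\Sigma^4W,G]\bigr|}{N}\cdot(k,N).
\]
\end{proposition}

\begin{proof}
The fibration \eqref{fibration} gives an exact sequence of groups
\[
[\Sigma^2W,M_k]\xrightarrow{e_2}[\Sigma^2W,BG]\to[\Sigma W,F_k]\to[\Sigma W,M_k]\xrightarrow{e_1}[\Sigma W,BG],
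\]
where $e_1$ and $e_2$ are induced by $e$. Its last three terms are isomorphic to $[\Sigma^4W,G]$, $[W,\G_{k,n}]$ and $[W,G]$ respectively. We read off the images of $e_1$ and $e_2$ from Lemma \ref{translate}(1) and Proposition \ref{criterion}.

Since $H^{4n}(\Sigma W)=0$, the map $e_1$ is surjective. By \eqref{generator} and Lemma \ref{W}, the homomorphism
\[
c_{2n}\colon[\Sigma^2W,BG]\to H^{4n}(\Sigma^2W)\cong\Z
\]
is surjective. So Proposition \ref{criterion} applies to $\Sigma^2W$, and the image of $e_2$ is the inverse image under $c_{2n}$ of
\[
\{d\in\Z\mid kd\in N\Z\}=\frac{N}{(k,N)}\,\Z.
\]
Hence the cokernel of $e_2$ has order $N/(k,N)$, and the formula follows from exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
After composing with a translation, we may assume that the homotopy equivalence $\G_{k,n}\to\G_{l,n}$ preserves basepoints. It then induces a bijection $[W,\G_{k,n}]\to[W,\G_{l,n}]$. The fraction in Proposition \ref{count} is a positive number independent of $k$, so $(k,N)=(l,N)$.
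\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{translate}(2), we have $k\langle\epsilon,\iota_n\rangle=0$ if and only if $\bar\iota_n$ is $k$-extendable. By \eqref{generator} and Proposition \ref{criterion} with $X=\Sigma Q_n$ and $f=g=\bar\iota_n$, this happens if and only if $N$ divides $k$.
\end{proof}

\end{document}
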